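# Well-posedness and non-existence for inviscid nonlinear moisture dynamics with phase changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional, non-hydrostatic moist convection without viscosity, diffusion or heat conduction. The anelastic equations are coupled to the condensation and evaporation of cloud water, either at the finite rates of Klein and Majda or through saturation adjustment. The switch at saturation is only Lipschitz continuous, so the classical theory of the Euler equations does not apply once a cloud edge is present.

We prove that, for an open and dense set of smooth initial data, a local solution with Lipschitz velocity exists if and only if the cloud edge does not meet the rigid boundary. When it exists, the solution is unique, is of class $C^{1,1/3}$, and is the limit of viscous solutions. The exponent $1/3$ cannot be improved in general. Existence rests on an estimate of the time that an air parcel can spend near the cloud edge. Non-existence is caused by a logarithmic singularity that forms instantly at the contact line.

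## 1. Introduction

A parcel of moist air obeys one thermodynamic law while it is undersaturated and another as soon as condensation releases latent heat. The change takes place on a free surface, the cloud edge. Klein and Majda [KM] based their multiscale theory of deep convection on a warm cloud model with a bulk closure of Kessler type [Ke, GS]. Hittmeir, Klein, Li and Titi [HKLT1] added diffusion and heat conduction to this model, prescribed the velocity, and proved global well-posedness. As next steps they named the coupling to the momentum equations and the removal of diffusion. Here we take both steps together, for clouds that have not started to rain. We also drop viscosity and do not assume hydrostatic balance.

The existing theory of moist flows with a dynamic velocity relies on dissipation. The viscous primitive equations with phase changes are globally well-posed by [CZ, HKLT2], and a viscous tropical model is treated in [LT]. Refined thermodynamics with a given velocity is studied in [HKLT3]. For viscous compressible flows, local solutions were obtained by Doppler, Klein, Liu and Titi [DKLT], and solutions near equilibria in [BHMZ, MZ]. Without dissipation there are results for reduced models: linear wave dynamics with precipitation [MS], a single column [CC], and the elliptic inversion problem of moist quasi-geostrophic theory [RSS]. We know of no earlier well-posedness result for the inviscid moist Boussinesq or anelastic equations with a cloud edge.

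The classical well-posedness classes for the Euler equations embed into $C^1$, and the map $\sigma\mapsto\sigma^+$ does not preserve $C^1$. Lipschitz bounds alone do not close either, since the pressure is nonlocal; compare [EM]. Our starting point is that the jump of the buoyancy gradient enters the vorticity only after integration along trajectories. If parcels have contact of order at most three with the cloud edge, this integration gains one third of a derivative. In three dimensions this is the generic situation, except on the boundary, where parcels can be neither lifted nor lowered. There the jump persists, and we show that it rules out every Lipschitz solution, even for analytic data.

The remainder of this section introduces the model, and Section 2 states the main result. Section 3 contains the a priori estimates and the well-posedness. It uses Cauchy's vorticity formula and a sublevel set estimate of van der Corput type. Transversality to a switching surface is a familiar hypothesis for discontinuous ordinary differential equations [Br]. For a compact cloud in a three-dimensional flow, tangencies cannot be avoided.

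Section 4 proves non-existence. The singularity is of the kind found by Bahouri and Chemin [BC], and it is detected by an integral in the spirit of Kiselev and Šverák [KS]. Related mechanisms, for data that are already singular, appear in [EJ, EM, BM]. Section 5 shows that the two cases together are generic and completes the proof. Section 6 collects the elliptic estimates, one of which is the geometric lemma of Bertozzi and Constantin [BeC].

### 1.1. Moisture model in cartesian coordinates

Write $x=(x_1,x_2,z)$, $u=(u_1,u_2,w)$ and $D_t=\partial_t+u\cdot\nabla$. For a smooth background density $\rho(z)>0$, the anelastic equations are
$$D_tu+\nabla\pi=b\,e_3,\qquad \operatorname{div}_\rho u:=\rho^{-1}\operatorname{div}(\rho u)=0. \tag{1.1}$$
Constant $\rho$ gives the Boussinesq equations. Let $\theta=T+gz/c_p$, where $T$ is the temperature. Let $q_v,q_c,q_r$ be the mixing ratios of vapor, cloud water and rain water. Without diffusion, the balances of [KM, HKLT1] are
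$$\begin{aligned}D_t\theta&=\tfrac{L}{c_p}(S_{cd}-S_{ev}),& D_tq_v&=S_{ev}-S_{cd},\\ D_tq_c&=S_{cd}-S_{ac}-S_{cr},& D_tq_r-\rho^{-1}\partial_z(\rho V_rq_r)&=S_{ac}+S_{cr}-S_{ev}.\end{aligned}\tag{1.2}$$
With smooth background profiles $\bar\theta,\bar T,\bar q_v$ and $\epsilon_0\approx0.61$, the buoyancy is
$$b=g\Big(\frac{\theta-\bar\theta}{\bar T}+\epsilon_0(q_v-\bar q_v)-q_c-q_r\Big).$$

### 1.2. Explicit expressions for the source terms

The saturation mixing ratio $q_{vs}(z,\theta)$ is smooth, with $\partial_zq_{vs}<0<\partial_\theta q_{vs}$ in the tropospheric range. The closures are
$$S_{cd}=C_{cd}(q_v-q_{vs})q_c+C_{cn}(q_v-q_{vs})^+,\qquad S_{ac}=C_{ac}(q_c-q_{ac}^*)^+,\qquad S_{cr}=C_{cr}q_cq_r,$$
with positive constants. The rain evaporation $S_{ev}\ge0$ vanishes when $q_r=0$.

We consider data with $q_r=0$ and $q_c<q^*_{ac}$, and no rain enters through the lid. Take any bounded solution with Lipschitz velocity and $q_r\ge0$. For a short time $q_c<q_{ac}^*$, so $\frac{d}{dt}\int\rho q_r\le C\int\rho q_r$ and $q_r\equiv0$. Thus only $S_{cd}$ is active, and the local results below apply to the full system (1.1)–(1.2) with such data.

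### 1.3. A common form for the closures

Let $Y$ be the vector of thermodynamic variables, with values in an open set $\mathcal O\subset\mathbb R^d$, and denote its first component by $\theta$. We couple (1.1) to
$$D_tY=f:=F^0\sigma+F^1\sigma^+,\qquad b=B^0+B^1\sigma^+,\qquad \sigma=\Sigma(z,Y). \tag{1.3}$$
Here $\Sigma,B^0,B^1,F^0,F^1$ are smooth functions of $(z,Y)$, and subscripts on them denote derivatives. At every state with $\Sigma=0$ we assume:

- **(A1)** $\Sigma_z\ne0$.
- **(A2)** $B^1$ and $B^0_Y\cdot F^1$ do not both vanish.
- **(A3)** $\Sigma_\theta\neq0$ and $B^0_\theta\neq0$.

In words, lifting changes the saturation, condensation changes the buoyancy, and temperature changes both. Put $\ell=g\big(L/(c_p\bar T)-1-\epsilon_0\big)$, which is positive in the atmosphere. The following models satisfy (A1)–(A3).

(a) *The closure of Section 1.2.* Here $Y=(\theta,q_v,q_c)$, $\Sigma=q_v-q_{vs}$, $B^1=0$ and $B^0_Y\cdot F^1=C_{cn}\ell$.

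(b) *Saturation adjustment.* Here $Y=(\theta-Lq_c/c_p,\,q_v+q_c)$ is transported and $q_c=\Sigma^+$, where $\Sigma$ solves $\Sigma=Y_2-q_{vs}(z,Y_1+L\Sigma/c_p)$. One finds $B^1=\ell$.

(c) *The piecewise linear model of [Bre, PS].* Here $\rho=1$, $Y=(D,M)$ is transported, and $b=\max\{M,\,D-N_s^2z\}$.

## 2. Formulation of the problem and main result

Let $\mathcal M=\mathbb T^2\times(0,1)$, with the boundary condition
$$w=0\quad\text{on }\partial\mathcal M. \tag{2.1}$$
We write $U=(u,Y)$, $m=\rho'/\rho$, $\omega=\operatorname{curl}u$, $\nabla_h=(\partial_1,\partial_2)$ and $(\nabla u)_{ik}=\partial_ku_i$. Initial data $U_0$ always satisfy $\operatorname{div}_\rho u_0=0$, (2.1) and $Y_0(\overline{\mathcal M})\subset\mathcal O$. The initial cloud edge is
$$\mathcal E=\{x\in\overline{\mathcal M}:\sigma_0(x)=0\}.$$

**Definition 2.1.** A *Lipschitz solution* on $[0,\mathcal T]$ is a weak solution of (1.1), (1.3), (2.1) such that $u\in L^\infty(0,\mathcal T;L^2)\cap L^1(0,\mathcal T;W^{1,\infty})$ and $Y$ takes values in a compact subset of $\mathcal O$.

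For a vector field $G$, let $\mathbb PG=G-\nabla\phi$, where $\phi$ has mean zero and is chosen so that $\mathbb PG$ is tangent to $\partial\mathcal M$ and $\operatorname{div}_\rho\mathbb PG=0$. For a function $q$, let $\mathbb Qq$ be the gradient field tangent to $\partial\mathcal M$ whose $\operatorname{div}_\rho$ equals $q$ minus its $\rho$-weighted mean. Every field $v$ tangent to the boundary satisfies
$$v=\mathbb Pv+\mathbb Q\operatorname{div}_\rho v. \tag{2.2}$$
We use the classical elliptic estimates [ADN], for $k\ge0$, $1<p<\infty$ and $0<\gamma<1$. The operator $\mathbb P$ is bounded on $W^{k,p}$ and on $C^{k,\gamma}$, and $\mathbb Q$ is bounded from $W^{k,p}$ to $W^{k+1,p}$. If $u=\mathbb Pu$, then
$$\|u\|_{C^{1,\gamma}}\le C(\|\omega\|_{C^\gamma}+\|u\|_{C^\gamma}). \tag{2.3}$$

To a state $U\in C^{1,\gamma}$ we attach the following fields. Let $H=1_{\{\sigma>0\}}$ and
$$\begin{gathered}\psi=B^1\Sigma_zw,\qquad V=\mathbb P(He_3)=He_3-\nabla\phi,\\ \beta=(B^0_z+B^1_z\sigma^+)w+(B^0_Y+B^1_Y\sigma^++HB^1\Sigma_Y)\cdot f.\end{gathered}$$
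Then set
$$\mathbf a=\mathbb P(be_3)+\mathbb Q\big(\operatorname{tr}[(\nabla u)^2]-m'w^2\big), \tag{2.4}$$
$$\begin{aligned}\mathbf r={}&\mathbb P\big(\beta e_3+(\nabla u)^T(be_3-\mathbf a)-\phi\nabla\psi\big)\\&+\mathbb Q\big(3\operatorname{tr}[\nabla u\nabla\mathbf a]-2\operatorname{tr}[(\nabla u)^3]-3m'w\mathbf a_3-m''w^3-V\cdot\nabla\psi\big).\end{aligned}\tag{2.5}$$
Both fields are Hölder continuous. We shall see that $\mathbf a_3$ represents $D_tw$, and that $\mathbf r_3$ represents $D_t^2w$ at points where $w=0$.

**Definition 2.2.** Data $U_0\in C^{1,1/3}(\overline{\mathcal M})$ are *admissible* if $\mathcal E$ has measure zero and if $\nabla\sigma_0\ne0$ and $\mathbf r_3\neq0$ at every point of $\mathcal E$ where $w_0=\mathbf a_3=0$.

Since $w_0=\mathbf a_3=\mathbf r_3=0$ on $\partial\mathcal M$, an admissible edge does not meet the boundary. It may be singular where $w_0\neq0$, so the birth and the merging of clouds are allowed.

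**Theorem 2.1.** *Assume (A1)–(A3).*

*(i) If $U_0$ is admissible, there are $\mathcal T>0$ and a solution*
$$U\in L^\infty(0,\mathcal T;C^{1,1/3}(\overline{\mathcal M}))\cap C^1([0,\mathcal T]\times\overline{\mathcal M}),$$
*which is unique among Lipschitz solutions. The same $\mathcal T$ serves for all data in a $C^{1,1/3}$-neighborhood of $U_0$. On this neighborhood the solution depends continuously on the data in $C([0,\mathcal T];C^{1,\gamma})$, for every $\gamma<1/3$.*

*(ii) Let $U_0\in C^1(\overline{\mathcal M})$, and suppose that $\sigma_0=0$ and $\nabla_h\sigma_0\ne0$ at some point of $\partial\mathcal M$. Then there is no Lipschitz solution on any interval $[0,\mathcal T]$.*

*(iii) There is a set $\mathcal G$ of smooth data, dense in the $C^\infty$ topology and relatively open in the $C^{1,1/3}$ topology, each element of which satisfies the hypothesis of (i) or of (ii). Hence, for $U_0\in\mathcal G$, a local Lipschitz solution exists if and only if $\mathcal E\cap\partial\mathcal M=\emptyset$.*

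The inviscid limit and the optimality of $1/3$ are Propositions 3.2 and 3.3.

**Remark 2.1.** Density in (iii) is obtained by perturbing only $u_0$ and $\theta_0$, so sign constraints on the mixing ratios are respected. The theorem does not cover falling rain, and it does not decide the non-generic data outside (i) and (ii).

## 3. A priori estimates and local well-posedness

Fix $\eta\in C_c^\infty(0,1)$ with $\eta\geq0$ and $\int\eta=1$. For $0\le\varepsilon\le1$ put
$$h_\varepsilon(s)=\int\eta(\lambda)(s-\varepsilon\lambda)^+d\lambda,\qquad H_\varepsilon(s)=\int\eta(\lambda)1_{\{s>\varepsilon\lambda\}}d\lambda.$$
The *regularized system* is obtained by replacing $\sigma^+$ with $h_\varepsilon(\sigma)$. We also replace $H$ with $H_\varepsilon(\sigma)$ in the fields of Section 2 and keep their names.

**Lemma 3.1.** *Let $0<\gamma<1$ and $p<\infty$. Consider a bounded set of states in $C^{1,\gamma}$, with $Y$ in a compact subset of $\mathcal O$. On this set $\mathbf a$ is bounded in $W^{1,p}$ and $\mathbf r$ is bounded in $C^\gamma$, uniformly in $\varepsilon$. If $U_n\to U_0$ in $C^{1,\gamma}$, $\varepsilon_n\to0$ and $|\mathcal E|=0$, then $\mathbf a$ and $\mathbf r$ converge uniformly to the fields of $U_0$ with $\varepsilon=0$.*

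*Proof.* The functions $h_\varepsilon(s)$, $sH_\varepsilon(s)$ and $h_\varepsilon(s)H_\varepsilon(s)$ are uniformly Lipschitz and converge uniformly to $s^+$. Thus $b$ and $\beta$ are bounded in $W^{1,\infty}$. Moreover $\psi$ is bounded in $C^{1,\gamma}$, $V$ in $L^p$, and $\phi$ in $W^{1,p}$. Taking $p$ large, the bounds follow first from (2.4) and then from (2.5).

For the last claim, $H_{\varepsilon_n}(\sigma_n)\to H$ almost everywhere. Hence $b$, $\phi$ and $\mathbf a$ converge in $W^{1,p}$, $V$ converges in $L^p$, and $\beta$ converges in $C^\gamma$. Now use (2.5). ∎

**Lemma 3.2.** *Smooth solutions of the regularized system satisfy*
$$D_tu=\mathbf a,\qquad \mathbf j:=D_t^2u=\mathbf r+\psi V. \tag{3.1}$$

*Proof.* For any vector field $v$,
$$\operatorname{div}_\rho D_tv=D_t\operatorname{div}_\rho v+\operatorname{tr}[\nabla u\nabla v]-m'wv_3.$$
Taking $v=u$ and using (1.1) and (2.2) gives $D_tu=\mathbf a$. Taking $v=\mathbf a$ and using $D_t\nabla u=\nabla\mathbf a-(\nabla u)^2$ gives
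$$\operatorname{div}_\rho\mathbf j=3\operatorname{tr}[\nabla u\nabla\mathbf a]-2\operatorname{tr}[(\nabla u)^3]-3m'w\mathbf a_3-m''w^3.$$
The field $\mathbf j$ is tangent to the boundary, and
$$\mathbf j=-\nabla D_t\pi+(\nabla u)^T\nabla\pi+(\psi H+\beta)e_3,\qquad\nabla\pi=be_3-\mathbf a.$$
Finally, $\psi V=\psi He_3+\phi\nabla\psi-\nabla(\psi\phi)$ and $\operatorname{div}_\rho(\psi V)=V\cdot\nabla\psi$. So (2.2) yields
$$\psi V=\mathbb P(\psi He_3)+\mathbb P(\phi\nabla\psi)+\mathbb Q(V\cdot\nabla\psi). \tag{3.2}$$
Apply (2.2) to $\mathbf j$ and insert (3.2). ∎

Let $X(t,y)$ be the flow of $u$, and put $Z=X_3$, $\mathcal Y=Y\circ X$ and $S=\sigma\circ X$. Then $\partial_t\mathcal Y=f(Z,\mathcal Y)$ and $\rho(Z)\det\nabla X=\rho(y_3)$. By (1.1),
$$\partial_t\big[(\nabla X)^T(u\circ X)\big]=\nabla\big[(\tfrac12|u|^2-\pi)\circ X\big]+(b\circ X)\nabla Z.$$
Taking the curl gives Cauchy's formula
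$$\omega\circ X=\frac{\rho(Z)}{\rho(y_3)}\,\nabla X\,\Theta,\qquad\Theta=\omega_0+\int_0^t\nabla(b\circ X)\times\nabla Z\,d\tau. \tag{3.3}$$
These identities also hold for Lipschitz solutions with $C^1$ data. Indeed, $X$ is then bi-Lipschitz, and $u\cdot\nabla u$, $\partial_tu$ and $\nabla\pi$ lie in $L^1(0,\mathcal T;L^2)$. The ordinary differential equation for $\mathcal Y$ shows that it is Lipschitz in $y$, uniformly in $t$.

The next lemma says that no parcel lingers at the cloud edge.

**Lemma 3.3.** *Let $U_0$ be admissible. There are $\delta_0\in(0,1)$ and $C_0$, depending only on $U_0$, with the following property. Let $0<\varepsilon,\mathcal T\le\delta_0$, and let $U$ be a smooth solution of the regularized system with $\|U(t)-U_0\|_{C^{1,1/4}}\le\delta_0$ on $[0,\mathcal T]$. Then*
$$\big|\{t\in[0,\mathcal T]:|S(t,y)-\lambda|\le\delta\}\big|\le C_0\,\delta^{1/3} \tag{3.4}$$
*for all $y\in\overline{\mathcal M}$, $\lambda\in[0,\varepsilon]$ and $\delta>0$.*

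*Proof.* We first claim that every $x_*\in\overline{\mathcal M}$ has a neighborhood on which, for small $\delta_0$, one of
$$|\sigma|,\quad|w|,\quad|\mathbf a_3|,\quad|\mathbf j_3|$$
stays above a constant $c>0$ for all $t\in[0,\mathcal T]$. By Lemma 3.1 this is clear unless $\sigma_0=w_0=\mathbf a_3=0$ at $x_*$.

In that case $x_*$ is an interior point, $\nabla\sigma_0(x_*)\neq0$ and $\mathbf r_3(x_*)\ne0$. Lemma 6.1, averaged over the levels defining $H_\varepsilon$, bounds $V$ on a fixed ball about $x_*$. Since $\psi$ vanishes at $x_*$ for the state $U_0$, the term $\psi V$ is as small as we please after shrinking the ball and $\delta_0$. The claim follows from (3.1).

By compactness, and after decreasing $\delta_0$, each trajectory stays in one of finitely many such neighborhoods. If $|\sigma|\ge c$ there, (3.4) is immediate. Otherwise we may take the neighborhood to be centered on $\mathcal E$, and $|\Sigma_z|\ge c$ on it by (A1).

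Put $k^i=\Sigma_Y\cdot F^i/\Sigma_z$. Along the trajectory, $S'=\Sigma_z\big(w+k^0S+k^1h_\varepsilon(S)\big)$. Hence
$$(S-\lambda)'=\Sigma_zW+\mu(t)(S-\lambda),\qquad W=w+k^0\lambda+k^1h_\varepsilon(\lambda),$$
with $|\mu|\le C$. The first two time derivatives of $(Z,\mathcal Y)$ are bounded. Therefore
$$(W,W',W'')=(w,\mathbf a_3,\mathbf j_3)+O(\varepsilon),$$
and one of these three functions has modulus at least $c/2$ on all of $[0,\mathcal T]$.

Consequently, for $0<s\le1$, the set $\{|W|\le s\}$ has measure at most $Cs^{1/2}$, and its complement consists of at most three intervals. On each of these intervals, $e^{-\int_0^t\mu}(S-\lambda)$ is monotone, with derivative of modulus at least $s/C$. The measure in (3.4) is thus at most $C(s^{1/2}+\delta/s)$. For $\delta\leq1$ choose $s=\delta^{2/3}$. For $\delta>1$ there is nothing to prove. ∎

**Proposition 3.1.** *Let $U_0$ be admissible. There is $\mathcal T>0$ such that all data in a $C^{1,1/3}$-neighborhood of $U_0$ have a solution on $[0,\mathcal T]$ with the regularity in Theorem 2.1(i), with uniform bounds.*

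*Proof.* Approximate the data by smooth data, using extension, mollification and $\mathbb P$. The approximations converge in $C^{1,1/4}$ and are bounded in $C^{1,1/3}$. We may assume that they lie within $\delta_0/2$ of $U_0$ in $C^{1,1/4}$.

For $\varepsilon>0$ the nonlinearities are smooth. Formula (2.4) and Moser's inequalities give, for integers $s\ge3$,
$$\|(\mathbf a,f)\|_{H^s}\le C_\varepsilon(\|U\|_{W^{1,\infty}})\,(1+\|U\|_{H^s}).$$
With this pressure estimate, the classical construction for the Euler equations in a bounded domain [Te, BB] gives a smooth local solution. It continues as long as $\|U\|_{W^{1,\infty}}$ stays bounded and $Y$ stays in a compact subset of $\mathcal O$.

Suppose that, on a time interval starting at $0$ and contained in $[0,\mathcal T]$,
$$\|U(t)\|_{C^{1,1/3}}\le M,\qquad\|U(t)-U_0\|_{C^{1,1/4}}\le\delta_0. \tag{3.5}$$
Constants $C_0$ will depend only on $U_0$, and constants $C_M$ also on $M$. Since $|\partial_tU|\le C_0$, interpolation gives $\|U(t)-U(0)\|_{C^{1,1/4}}\le C_Mt^{1/16}$. So the second inequality in (3.5) is strict for small $\mathcal T$.

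To improve the first, note that $|S(t,y)-S(t,y')|\le C_0|y-y'|$. If $S(t,y)$ and $S(t,y')$ lie on different sides of a level $\lambda$, then $|S(t,y)-\lambda|\le C_0|y-y'|$. Thus (3.4) implies
$$\int_0^t|H_\varepsilon(S(\tau,y))-H_\varepsilon(S(\tau,y'))|\,d\tau\le C_0|y-y'|^{1/3}. \tag{3.6}$$
By the chain rule and (3.3),
$$\nabla\mathcal Y=\nabla Y(0)+\int_0^t\big(G_1+H_\varepsilon(S)G_2\big)d\tau,\qquad\Theta=\omega(0)+\int_0^t\big(G_3+H_\varepsilon(S)G_4\big)d\tau. \tag{3.7}$$
Each $G_i$ is a polynomial in $h_\varepsilon(S)$, $\nabla Z$ and $\nabla\mathcal Y$, with coefficients that are smooth in $(Z,\mathcal Y)$. Hence $\|G_i\|_{L^\infty}\le C_0$ and $\|G_i\|_{C^{1/3}}\le C_M$.

When we take differences in (3.7), the bound (3.6) is multiplied only by $\|G_i\|_{L^\infty}$. Therefore
$$\|\nabla\mathcal Y\|_{C^{1/3}}+\|\Theta\|_{C^{1/3}}\le C_0+C_M\mathcal T.$$
Also $\|\nabla X-I\|_{C^{1/3}}\le C_M\mathcal T$, which is small for small $\mathcal T$. Returning to Eulerian variables through (3.3) and using (2.3), we obtain
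$$\|U(t)\|_{C^{1,1/3}}\le C_0+C_M\mathcal T.$$
Choose $M=C_0+2$, and then $\mathcal T$ so small that $C_M\mathcal T\le1$. By continuity, (3.5) holds on $[0,\mathcal T]$ for all small $\varepsilon$.

A subsequence converges in $C([0,\mathcal T];C^{1,\gamma})$ for every $\gamma<1/3$. The fields $\mathbf a$ and $f$ then converge uniformly. The limit solves (1.1), (1.3), (2.1), and $\partial_tU$ is continuous. ∎

For $\nu,\kappa\ge0$, consider the system with $\nu\operatorname{div}_\rho\nabla u$ added to (1.1) and $\kappa\operatorname{div}_\rho\nabla Y$ added to (1.3), under stress-free and no-flux boundary conditions. Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\rho\,dx)$.

**Proposition 3.2.** *Let $U$ be a solution from Proposition 3.1. Let $\tilde U\in C_w([0,\mathcal T];L^2)$ be a weak solution of the dissipative system, with $\tilde Y$ in a compact set $\mathcal K\subset\mathcal O$, that satisfies*
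$$\tfrac12\|\tilde U(t)\|^2+\int_0^t\big(\nu\|\nabla\tilde u\|^2+\kappa\|\nabla\tilde Y\|^2\big)d\tau\le\tfrac12\|\tilde U(0)\|^2+\int_0^t\big((\tilde b,\tilde w)+(\tilde f,\tilde Y)\big)d\tau.$$
*Then, with $C$ depending only on $\mathcal K$ and the bounds for $U$,*
$$\sup_{t\le\mathcal T}\|\tilde U(t)-U(t)\|\le C\big(\|\tilde U(0)-U(0)\|+\sqrt{\nu+\kappa}\big).$$

*Proof.* Test the equations for $\tilde U$ with $U\in C^1$, and combine the result with the two energy balances. For $E=\tilde U-U$ this gives
$$\begin{aligned}\tfrac12\|E(t)\|^2\le\tfrac12\|E(0)\|^2+\int_0^t\Big(&-((\tilde u-u)\cdot\nabla U,E)+(\tilde b-b,\tilde w-w)+(\tilde f-f,\tilde Y-Y)\\&+\nu(\nabla\tilde u,\nabla u-\nabla\tilde u)+\kappa(\nabla\tilde Y,\nabla Y-\nabla\tilde Y)\Big)d\tau.\end{aligned}$$
The functions $b$ and $f$ are Lipschitz in $Y$, so the first three terms are at most $C\|E\|^2$. The last two are at most $C(\nu+\kappa)$ by Young's inequality. Apply Gronwall's lemma. ∎

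**Proposition 3.3.** *Let $F^0=F^1=0$, and let $U_0$ be smooth and admissible. Suppose that $w_0=\mathbf a_3=0$ and $\nabla_h\sigma_0\neq0$ at some $x_*\in\mathcal E$. Then $u\notin L^1(0,t_0;C^{1,\gamma})$ for every $t_0>0$ and $\gamma\in(1/3,1)$.*

*Proof.* Assume the contrary, with $t_0$ small. Since $\mathcal Y=Y_0$, the fields $\nabla X$, $G_3$ and $G_4$ are bounded in $C^\gamma$, and $\Theta(t)\in C^\gamma$ for almost every $t$. The field $G_4=B^1\nabla S\times\nabla Z$ is continuous, and $G_4(0,x_*)\ne0$ by (A2).

In the proof of Lemma 3.3 we found that $\mathbf j_3$ has one sign near $x_*$, with $c\le|\mathbf j_3|\le C$. Integrate twice along the trajectory of $x_*$, let $\varepsilon\to0$, and use $S'=\Sigma_zw$. It follows that $S(t,x_*)$ has one sign and is comparable in modulus to $t^3$.

Take $y$ at distance $\delta$ from $x_*$ in the direction $\pm\nabla\sigma_0(x_*)$, chosen so that $S(t,y)-S(t,x_*)$ has the opposite sign. This difference is comparable in modulus to $\delta$. Then $H_0(S(t,y))-H_0(S(t,x_*))$ has one sign, is nonzero for $0<t<c\delta^{1/3}$, and vanishes for $C\delta^{1/3}<t<t_0$. By (3.7), for fixed $t$ and small $\delta$,
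$$|\Theta(t,y)-\Theta(t,x_*)|\ge c\delta^{1/3}-C\delta^\gamma.$$
This contradicts $\Theta(t)\in C^\gamma$. ∎

## 4. Non-existence for clouds in contact with the boundary

Let $p$ be a point of the plane $z=0$. Write $\|\varphi\|_{r,p}$ for the root mean square of $\varphi$ over the half-ball $B_r^+(p)$. For bounded $\varphi$ define
$$|\varphi|_p=\limsup_{r\to0}\|\varphi\|_{r,p},\qquad[\varphi]_p=\limsup_{r\to0}\ \inf_{c}\|\varphi-c\|_{r,p},$$
where the infimum is over constants. These seminorms have the following elementary properties.

- $[\varphi]_p\le|\varphi|_p$, and $[\varphi]_p=0$ if $\varphi$ is continuous at $p$.
- $[\varphi_1\varphi_2]_p\le C\big(\|\varphi_1\|_{L^\infty}[\varphi_2]_p+\|\varphi_2\|_{L^\infty}[\varphi_1]_p\big)$.
- A bi-Lipschitz change of variables alters them by at most a constant factor.
- The seminorm of a time integral is at most the integral of the seminorms, provided the integrand is in $L^1_tL^\infty_x$. This follows from Minkowski's inequality and Fatou's lemma.

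**Proposition 4.1.** *Under the hypothesis of Theorem 2.1(ii) there is no Lipschitz solution.*

*Proof.* Suppose that there is one. The argument is local. After a reflection in $z$, a translation and a horizontal rotation, we may assume that the contact point is $0$ and
$$n:=\nabla\sigma_0(0)=(n_1,0,n_3),\qquad n_1>0.$$
Put
$$\delta(t)=t+\int_0^t\|\nabla u\|_{L^\infty}d\tau,\quad p(t)=X(t,0),\quad\chi=1_{\{S>0\}},\quad\chi_n(y)=1_{\{n\cdot y>0\}}.$$
We consider only small $t$, so that $|\nabla X-I|\le C\delta(t)$.

*Step 1: the contact parcel.* We have $Z(t,0)=0$, and $f$ vanishes at the initial state of this parcel. By uniqueness for the ordinary differential equation, $\mathcal Y(t,0)=Y_0(0)$ and $S(t,0)=0$ for all $t$. A star will denote evaluation at this state.

Since $Z$ and $\mathcal Y$ are uniformly Lipschitz, the chain rule gives, up to errors $O(|y|)$,
$$\begin{aligned}\nabla\mathcal Y&=\nabla Y_0+\int_0^t(F^0_*+F^1_*\chi)\otimes\nabla S\,d\tau,\\ \nabla S&=\Sigma_{z*}\nabla Z+\Sigma_{Y*}\cdot\nabla\mathcal Y,\\ \partial_t\Theta&=\big(B^0_{Y*}\cdot\nabla\mathcal Y+B^1_*\chi\nabla S\big)\times\nabla Z.\end{aligned}\tag{4.1}$$
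The first two lines imply $|\nabla S-n|\le C\delta(t)+o(1)$ as $y\to0$. Hence $|S-n\cdot y|\le(C\delta(t)+o(1))|y|$. So $\chi$ and $\chi_n$ differ only in a wedge of asymptotic opening $C\delta(t)$, and
$$|\nabla S-n|_0+|\chi\nabla S-\chi_nn|_0\le C\delta(t)^{1/2}. \tag{4.2}$$

*Step 2: the jump of $\Theta$.* Let $\mu(t)=\sup_{\tau\le t}[\nabla X(\tau)]_0$. We claim that, for some $k\in\{1,2\}$ and some $\kappa\neq0$,
$$\big[\Theta(t)-\kappa t^k\chi_n\,n\times e_3\big]_0\le Ct^k\delta(t)^{1/2}+Ct\mu(t). \tag{4.3}$$
Put $l=B^0_{Y*}\cdot\nabla Y_0(0)$, a constant vector. By (4.1) and (4.2),
$$\big|B^0_{Y*}\cdot\nabla\mathcal Y-l-t\,B^0_{Y*}\cdot(F^0_*+F^1_*\chi_n)\,n\big|_0\le Ct\,\delta(t)^{1/2}.$$

If $B^1_*\ne0$, then $\partial_t\Theta=l\times e_3+B^1_*\chi_n\,n\times e_3$, up to an error $C\delta^{1/2}$ in $|\cdot|_0$. This gives (4.3) with $k=1$ and $\kappa=B^1_*$.

If $B^1_*=0$, then, up to an error $Ct\delta^{1/2}$ in $|\cdot|_0$,
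$$\partial_t\Theta=l\times\nabla Z+t\,B^0_{Y*}\cdot(F^0_*+F^1_*\chi_n)\,n\times e_3.$$
Since $[l\times\nabla Z]_0\le C\mu$, this gives (4.3) with $k=2$ and $\kappa=\frac12B^0_{Y*}\cdot F^1_*$. This number is nonzero by (A2).

*Step 3: the oscillation of the flow is of higher order.* The function $\operatorname{div}u=-mw$ is continuous in $x$. By Lemma 6.2, (3.3) and (4.3), for almost every $t$,
$$[\nabla u(t)]_{p(t)}\le C[\omega(t)]_{p(t)}\le C\big(t^k+\mu(t)\big).$$
From $\partial_t\nabla X=(\nabla u\circ X)\nabla X$ we get $\mu(t)\le Ct^{k+1}+C\delta(t)\mu(t)$. As $\mu$ is finite and $\delta(t)\to0$, it follows that $\mu(t)\le Ct^{k+1}$ for small $t$.

*Step 4: conclusion.* The factor $\rho(Z)/\rho(y_3)$ in (3.3) tends to $1$ as $y\to0$. Using (4.3), Step 3 and $|\nabla X-I|\le C\delta$, we obtain
$$\big[\omega\circ X-\kappa t^k\chi_n\,n\times e_3\big]_0\le Ct^k\delta(t)^{1/2}.$$
Since $|X(t,y)-p(t)-y|\le C\delta(t)|y|$, we also have $|\chi_n(X-p(t))-\chi_n|_0\le C\delta(t)^{1/2}$. Therefore
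$$\big[\omega(t)-\kappa t^k\chi_n(\cdot-p(t))\,n\times e_3\big]_{p(t)}\le Ct^k\delta(t)^{1/2}.$$
For almost every $t$ the field $u(t)$ is Lipschitz. Lemma 6.3 then bounds the left side from below by $c_n|\kappa|t^k$. Letting $t\to0$ gives a contradiction. ∎

## 5. Genericity and proof of the main result

Let $\mathcal G_+$ be the set of smooth admissible data with $\nabla\sigma_0\ne0$ on $\mathcal E$. Let $\mathcal G_-$ be the set of smooth data that satisfy the hypothesis of Theorem 2.1(ii).

**Proposition 5.1.** *The sets $\mathcal G_\pm$ are relatively open in the $C^{1,1/3}$ topology, and their union is dense in $C^\infty$.*

*Proof.* The set $\mathcal G_-$ is open by the implicit function theorem. The set $\mathcal G_+$ is open by Lemma 3.1 and compactness. For density we make three successive small perturbations, in Steps 1, 2 and 4.

*Step 1: the edge.* Add a constant to $\theta_0$. By (A3) and the parametric Sard theorem, for almost every small constant, $0$ is a regular value of $\sigma_0$ and of $\sigma_0|_{\partial\mathcal M}$. If $\mathcal E$ now meets the boundary, the data lie in $\mathcal G_-$. Otherwise $\mathcal E$ is a compact smooth surface in $\mathcal M$, possibly empty.

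*Step 2: the tangency curve.* The fields $\rho^{-1}\operatorname{curl}(\zeta e_2)$ with $\zeta\in C_c^\infty(\mathcal M)$ satisfy the constraints and have vertical component $\rho^{-1}\partial_1\zeta$. Finitely many of these vertical components have no common zero on $\mathcal E$. Adding almost any small combination of the corresponding fields to $u_0$ makes $0$ a regular value of $w_0|_{\mathcal E}$. Then
$$\Gamma=\{\sigma_0=w_0=0\}$$
is a compact smooth curve, possibly empty, and $\nabla w_0\ne0$ on $\Gamma$. It remains to arrange that $(\mathbf a_3,\mathbf r_3)\neq0$ on $\Gamma$.

*Step 3: two independent variations.* Perturb $\theta_0$ in a direction $\vartheta\in C_c^\infty(\mathcal M\cap\{\sigma_0<0\})$. Small perturbations of this kind do not change $H$, $V$, $\phi$, $\mathcal E$ or $\Gamma$. By (3.2), the change in $\psi$ does not affect $\mathbf r$ near $\Gamma$. Denote first variations by a dot. We claim that for each $x\in\Gamma$ the linear map
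$$\vartheta\mapsto\big(\dot{\mathbf a}_3(x),\dot{\mathbf r}_3(x)\big)$$
is onto $\mathbb R^2$.

Take $\vartheta$ supported near $x$. By (A3) we may prescribe $\varphi=\dot b=B^0_\theta\vartheta$ instead of $\vartheta$. Then $\dot\beta=c\varphi$, where $c$ is smooth in a full neighborhood of $x$. Near $\Gamma$,
$$\begin{aligned}\dot{\mathbf a}&=\mathbb P(\varphi e_3),\\ \dot{\mathbf r}&=\mathbb P\big(c\varphi e_3+(\nabla u_0)^T(\varphi e_3-\dot{\mathbf a})\big)+3\mathbb Q\big(\operatorname{tr}[\nabla u_0\nabla\dot{\mathbf a}]-m'w_0\dot{\mathbf a}_3\big).\end{aligned}$$
In the interior, and modulo smoothing operators, $\mathbb P$ and $\mathbb Q$ are classical pseudodifferential operators. Their principal symbols are $I-\xi\otimes\xi/|\xi|^2$ and $-i\xi/|\xi|^2$.

Put $A=\nabla u_0(x)$. It is trace-free because $w_0(x)=0$. The maps $\varphi\mapsto\dot{\mathbf a}_3$ and $\varphi\mapsto\dot{\mathbf r}_3$ have order zero. Their principal symbols at $x$ are, for $|\xi|=1$,
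$$1-\xi_3^2\qquad\text{and}\qquad c(x)(1-\xi_3^2)+4\xi_3\big(\xi\cdot Ae_3-\xi_3\,\xi\cdot A\xi\big).$$
In the factor $4$, one part comes from the term with $(\nabla u_0)^T$ and three from the term with $\mathbb Q$.

Suppose that a nontrivial combination of $\dot{\mathbf a}_3(x)$ and $\dot{\mathbf r}_3(x)$ vanishes for all $\varphi$. Let $s(\xi)$ be the same combination of the symbols, extended homogeneously of degree zero. Take $\varphi=\Phi((\cdot-x)/r)$, with $\Phi$ smooth and compactly supported in the open half-space $\{\nabla\sigma_0(x)\cdot y<0\}$. This is allowed for small $r$. Letting $r\to0$ gives $\int s\,\hat\Phi\,d\xi=0$.

So the kernel of $s(D)$ vanishes on a half-space. It is even and smooth away from the origin, hence it is supported at the origin. Thus $s$ is a polynomial of degree zero, that is, a constant.

Since $1-\xi_3^2$ is not constant on the sphere, there are numbers $c_1,c_2$ for which the polynomial identity
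$$\xi_3(\xi\cdot Ae_3)|\xi|^2-\xi_3^2\,\xi\cdot A\xi=(c_1\xi_3^2+c_2|\xi|^2)|\xi|^2$$
holds. The irreducible polynomial $|\xi|^2$ must divide $\xi\cdot A\xi$. As $A$ is trace-free, this forces $A^T=-A$. The identity then reads $\xi_3\,\xi\cdot Ae_3=c_1\xi_3^2+c_2|\xi|^2$, which gives $A_{13}=A_{23}=0$. Hence $\nabla w_0(x)=A^Te_3=0$, contrary to Step 2. The claim follows.

*Step 4: avoiding the zeros.* By compactness of $\Gamma$, there are $\vartheta_1,\dots,\vartheta_N$ whose variations span $\mathbb R^2$ at every point of $\Gamma$. Let $\Psi(x,\mu)$ be the value of $(\mathbf a_3,\mathbf r_3)$ at $x$ for the temperature $\theta_0+\sum\mu_i\vartheta_i$.

On a small ball of parameters, $\mu\mapsto\Psi(\cdot,\mu)$ is a $C^1$ map into $C^{3/4}(\Gamma)$, by the estimates of Lemma 3.1. Moreover $\Psi(x,\cdot)$ is a submersion, uniformly in $x$. Thus, within this ball,
$$\big|\{\mu:|\Psi(x,\mu)|\le s\}\big|\le Cs^2.$$
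Cover $\Gamma$ by at most $C/\delta$ arcs of length $\delta$, with centers $x_i$. If $\Psi(\cdot,\mu)$ has a zero on $\Gamma$, then $|\Psi(x_i,\mu)|\le C\delta^{3/4}$ for some $i$. These parameters form a set of measure at most $C\delta^{-1}\delta^{3/2}$, which tends to zero with $\delta$. So almost every small $\mu$ gives data in $\mathcal G_+$. ∎

*Proof of Theorem 2.1.* Existence in (i) is Proposition 3.1. A Lipschitz solution has $\partial_tU\in L^1(0,\mathcal T;L^2)$ and therefore satisfies the energy equality. Proposition 3.2 with $\nu=\kappa=0$ then gives uniqueness and Lipschitz dependence on the data in $L^2$. Interpolation with the uniform $C^{1,1/3}$ bound gives continuity in $C^{1,\gamma}$.

Part (ii) is Proposition 4.1. Part (iii) follows from Proposition 5.1 with $\mathcal G=\mathcal G_+\cup\mathcal G_-$. ∎

**Remark 5.1.** The hypothesis of Proposition 3.3 holds on a nonempty open set of data in model (c). Start from an interior edge and a transversal curve $\Gamma$ containing an arc on which $\nabla_h\sigma_0\ne0$. Add $\Delta\zeta$, with $\zeta\in C_c^\infty(\mathcal M)$, to both $D$ and $M$. This leaves $\sigma_0$ unchanged and adds $(\partial_1^2+\partial_2^2)\zeta$ to $\mathbf a_3$. So $\mathbf a_3$ can be made to change sign along the arc. The sign change persists under small perturbations, and Proposition 5.1 supplies admissible data with this property.

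## 6. Elliptic problems on the layer

The first lemma is a version of the geometric lemma for vortex patches [BeC].

**Lemma 6.1.** *Let $B_{2r}(x_*)\subset\mathcal M$. Suppose that $\|\sigma\|_{C^{1,1/4}}\le M$ and that $|\nabla\sigma|\ge1/M$ on $B_{2r}(x_*)$. Then, for every $\lambda\in\mathbb R$,*
$$\|\mathbb P(1_{\{\sigma>\lambda\}}e_3)\|_{L^\infty(B_r(x_*))}\le C(M,r).$$

*Proof.* Write $\chi=1_{\{\sigma>\lambda\}}$ and $V=\mathbb P(\chi e_3)=\chi e_3-\nabla\phi$. Then $\Delta\phi=\partial_z\chi+mV_3$, and $V$ is bounded in $L^4$. Let $\phi^0$ be the Newtonian potential with $\Delta\phi^0=\partial_z(\chi1_{B_{2r}})$. Interior $W^{2,4}$ estimates bound $\nabla(\phi-\phi^0)$ on $B_r$.

It remains to bound, for $x\in B_r$, the principal value
$$\int_{|y-x|<r}k(x-y)\chi(y)\,dy.$$
The kernel $k$ is even, homogeneous of degree $-3$, and has mean zero on spheres. Hence it also has mean zero on hemispheres.

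Let $\Pi=\{y:\sigma(x)+\nabla\sigma(x)\cdot(y-x)>\lambda\}$, and let $d$ be the distance from $x$ to $\partial\Pi$. On the sphere $|y-x|=s$, the functions $\chi$ and $1_\Pi$ differ only in a slab of width $Cs^{5/4}$. This part of the sphere has area at most $Cs^{9/4}$, so the difference contributes at most $C\int_0^rs^{-3/4}ds$.

For $s<d$ the sphere lies on one side of $\partial\Pi$ and contributes nothing. For $s>d$ its intersection with $\Pi$ differs from a hemisphere by area $2\pi sd$. So $1_\Pi$ contributes at most $C\int_d^\infty d\,s^{-2}\,ds\le C$. ∎

In the next two lemmas, $p$ lies in the plane $z=0$, and $v$ is a Lipschitz field near $p$ with $v_3=0$ on that plane. In the proofs we take $p=0$ and subtract a horizontal constant so that $v(0)=0$.

**Lemma 6.2.** $[\nabla v]_p\le C\big([\operatorname{curl}v]_p+[\operatorname{div}v]_p\big)$.

*Proof.* We use Campanato's iteration. Let $\mathcal L$ be the space of matrices with $L_{31}=L_{32}=0$, and put
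$$I(r)=\inf_{L\in\mathcal L}\|\nabla v-L\|_{r,0},\qquad J(r)=\inf_c\|(\operatorname{curl}v,\operatorname{div}v)-c\|_{r,0}.$$
The map $L\mapsto(\operatorname{curl}Lx,\operatorname{div}Lx)$ takes $\mathcal L$ onto $\mathbb R^4$. So we can choose $L\in\mathcal L$ such that $\tilde v=v-Lx$ has curl and divergence of mean zero on $B_r^+$, and $\|\nabla\tilde v\|_{r,0}\le CI(r)$.

Extend $\tilde v$ to $B_r$, with horizontal components even and vertical component odd in $z$. Let $v^\sharp$ be the harmonic field with the same values on $\partial B_r$. For test fields $\varphi\in H^1_0(B_r)$,
$$\int\nabla\tilde v:\nabla\varphi=\int\big(\operatorname{curl}\tilde v\cdot\operatorname{curl}\varphi+\operatorname{div}\tilde v\,\operatorname{div}\varphi\big).$$
Taking $\varphi=\tilde v-v^\sharp$ gives $\|\nabla(\tilde v-v^\sharp)\|_{r,0}\le CJ(r)$.

By symmetry $\nabla v^\sharp(0)\in\mathcal L$. Interior estimates give $|\nabla v^\sharp-\nabla v^\sharp(0)|\le C\tau I(r)$ on $B_{\tau r}$ for $\tau\le1/2$. Hence
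$$I(\tau r)\le C\tau I(r)+C\tau^{-3/2}J(r).$$
Fix $\tau$ with $C\tau\le1/2$, and take upper limits as $r\to0$. Since $I$ is bounded, the claim follows. ∎

**Lemma 6.3.** *Let $n=(n_1,0,n_3)$ with $n_1>0$, and suppose that $\operatorname{div}_\rho v=0$. There is $c_n>0$, independent of $v$ and $p$, such that for all $\kappa\in\mathbb R$,*
$$\big[\operatorname{curl}v-\kappa\,\chi_n(\cdot-p)\,n\times e_3\big]_p\ge c_n|\kappa|.$$

*Proof.* Let
$$K=(0,-\partial_1\partial_z,\partial_1\partial_2)|x|^{-1}=\frac{3x_1}{|x|^5}(0,-z,x_2),\qquad P=\partial_1^2|x|^{-1}.$$
Then $\operatorname{curl}K=-\nabla P$, the field $K$ is odd in $x_1$, and $K\times e_3=0$ on $z=0$.

Take a radial cutoff $\zeta$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. For a fixed small $r_0$, put $\zeta_r(x)=\zeta(x/r_0)-\zeta(x/r)$ and
$$\Lambda_r(\varphi)=\frac1{\log(r_0/r)}\int_{z>0}\zeta_r\,K\cdot\varphi\,dx.$$

First, two integrations by parts, without boundary terms, give
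$$\int\zeta_rK\cdot\operatorname{curl}v=\int v\cdot(\nabla\zeta_r\times K)+\int P\,\big(v\cdot\nabla\zeta_r+\zeta_r\operatorname{div}v\big).$$
Both $v$ and $\operatorname{div}v=-mv_3$ are $O(|x|)$. So the right side is bounded as $r\to0$, and $\Lambda_r(\operatorname{curl}v)\to0$.

Second, $\zeta_rK$ is odd in $x_1$, so on each dyadic half-annulus we may subtract any constant from $\varphi$. The Cauchy–Schwarz inequality and averaging over the annuli give
$$\limsup_{r\to0}|\Lambda_r(\varphi)|\le C[\varphi]_0.$$

Third, $K\cdot(n\times e_3)=3n_1x_1z/|x|^5$. Pairing the points $(\pm x_1,x_2,z)$, we find
$$\Lambda_r(\chi_n\,n\times e_3)=3n_1\int_{\mathbb S^2\cap\{z>0,\ n_1x_1>|n_3|z\}}x_1z\,dS.$$
This is a positive number independent of $r$. Applying the second fact to $\varphi=\operatorname{curl}v-\kappa\chi_n\,n\times e_3$ proves the lemma. ∎
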